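# Metric entropy determines the rate of goodness-of-fit testing under non-interactive local differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study goodness-of-fit testing in total variation from $n$ non-interactive $\alpha$-locally private views, when the unknown density belongs to an arbitrary convex class. Under a growth condition on the metric entropy $H$ of the class, the minimax separation rate $\rho$ solves $n\alpha^2\rho^2\asymp H(\rho)^{3/2}$. In particular, the rate $(n\alpha^2)^{-2s/(4s+3)}$, found by Lam-Weil, Laurent and Loubes for Besov balls, holds for every convex class with entropy of order $\varepsilon^{-1/s}$ when $s>3/2$. No smoothness, boundedness or basis is assumed, and no logarithm is lost. The threshold $3/2$ is sharp: for $1/2<s<3/2$, classes with the same entropy can have different rates, and we find the best and the worst exponent.

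**Keywords:** local differential privacy; non-interactive privacy; goodness-of-fit testing; minimax separation rates; metric entropy.

## 1. Introduction

Under local differential privacy, each individual randomizes her observation before releasing it. In the non-interactive model, she does so without seeing other messages and without sharing randomness with anyone. The statistician must then choose both the randomization and the inference procedure. We consider the problem of deciding whether the hidden observations have a given density $f_0$, and we measure its difficulty by the minimax separation rate [3, 14].

For non-private density estimation, rates need not be computed one class at a time. By the work of Le Cam, Birgé, and Yang and Barron [18, 5, 30], they solve $n\rho^2\asymp H(\rho)$, where $H$ is the metric entropy. Testing has no such equation, since classes with equal entropy can have different testing rates [19, 3]. Jia and Polyanskiy [15] name an entropy-type characterization of testing as a long-term goal. They prove a one-sided comparison with estimation for orthosymmetric convex sets in the Gaussian sequence model. For quadratically convex sets, Kolmogorov widths give the rate [24].

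Under local privacy, testing rates have been obtained for specific classes. Multinomials are treated in [1, 4, 17]. Lam-Weil, Laurent and Loubes [17] obtained the $\mathbb L_2$ rate $(n\alpha^2)^{-2s/(4s+3)}$ over the Besov balls $B_{s,2,\infty}$ and asked about larger classes. Further Besov classes and interactive channels are studied in [7], and Hölder classes in total variation in [9]. The same rate governs adaptive confidence sets [16]. In the continuous case, these works use a histogram, a kernel or a wavelet basis suited to the class. General geometric theories exist for estimating linear functionals [28] and for answering linear queries [12].

We show that non-interactive private testing does have an entropy equation. Our contributions are the following.

- We prove an entropy lower bound for convex classes, valid for every non-interactive channel.
- We construct a channel and a test that match it up to constants, for every convex class with entropy of order $\varepsilon^{-1/s}$ and $s>3/2$.
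- We show that the statement fails for $1/2<s<3/2$, and we determine the extreme rates in that range.
- Both bounds rest on a change of density theorem. It turns the $\mathbb L_1$ entropy of a convex set into a Euclidean decomposition with bounded test functions.

To our knowledge, this is the first characterization of a goodness-of-fit rate by metric entropy alone over general convex classes.

Section 2 gives the setting and the main results. Section 3 contains the lower bound, and Section 4 the privacy mechanism and the test. Section 5 treats rougher classes, and Section 6 discusses the scope of the results. The proofs are in the Appendix. Constants $c,C>0$ may change from line to line, and $|\cdot|$ is a Euclidean or Hilbert norm.

## 2. Setting

### 2.1. Local differential privacy

Let $X_1,\dots,X_n$ be i.i.d. with density $f$ on a probability space $(\mathcal X,\omega)$. We observe $Z_i\sim Q_i(\cdot\mid X_i)$, drawn independently given the sample, where
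$$Q_i(A\mid x)\le e^\alpha Q_i(A\mid x')\quad\text{for all }A,x,x'.$$
Let $\mathcal Q_\alpha$ be the set of such channels $Q=(Q_1,\dots,Q_n)$. Write $Q_if$ for the law of $Z_i$, and $\mathbb P_f=\bigotimes_iQ_if$. Throughout,
$$0<\alpha\le1,\qquad N=n\alpha^2 .$$

### 2.2. Convex classes and their entropy

Let $\mathcal F$ be a convex set of densities that is totally bounded in $\mathbb L_1(\omega)$. Put $T=\mathcal F-\mathcal F$, and let $B_1$ be the unit ball of $\mathbb L_1$. We call $\mathcal F$ *symmetric about $f_0$* if $2f_0-\mathcal F=\mathcal F$. In that case $T=2(\mathcal F-f_0)$.

Let $\mathcal N(S,r)$ be the least number of closed balls of radius $r$ covering $S$. Let $\mathcal M(S,r)$ be the largest number of points of $S$ at mutual distances greater than $r$. Then $\mathcal N(S,r)\le\mathcal M(S,r)\le\mathcal N(S,r/2)$. The global and local entropies in $\mathbb L_1$ are
$$H(\varepsilon)=\log\mathcal N(\mathcal F,\varepsilon),\qquad h(\varepsilon)=\log\mathcal M(T\cap2\varepsilon B_1,\varepsilon).$$
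The function $h$ is non-increasing because $T$ is star-shaped, and $h(\varepsilon)\le2H(\varepsilon/4)$. Our non-asymptotic bounds use the condition
$$\mathbf E(s,\varepsilon,m):\qquad h(\varepsilon u^{-s})\le mu\quad\text{for all }u\ge1 .$$

### 2.3. Separation rates

Fix $\gamma,\beta\in(0,1)$ with $\gamma+\beta<1$. Let $\rho_n(Q,\mathcal F,f_0)$ be the infimum of the $\rho>0$ for which some test $\Delta(Z_1,\dots,Z_n)$ satisfies
$$\mathbb P_{f_0}(\Delta=1)\le\gamma,\qquad \mathbb P_f(\Delta=0)\le\beta\ \text{ for all }f\in\mathcal F\text{ with }\|f-f_0\|_1>\rho .$$
Define
$$\rho_n^*(\mathcal F,f_0)=\inf_{Q\in\mathcal Q_\alpha}\rho_n(Q,\mathcal F,f_0),\qquad \rho_n^*(\mathcal F)=\inf_{Q\in\mathcal Q_\alpha}\sup_{f_0\in\mathcal F}\rho_n(Q,\mathcal F,f_0).$$
In the first quantity, the channel may be tailored to $f_0$. In the second, one release must serve every null in the class. Clearly $\rho_n^*(\mathcal F,f_0)\le\rho_n^*(\mathcal F)\le2$.

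### 2.4. Overview of the results

**Theorem 2.1.** *Let $\mathcal F$ be convex with $H(\varepsilon)\asymp\varepsilon^{-1/s}\log^b(1/\varepsilon)$ as $\varepsilon\to0$, where $s>3/2$ and $b\in\mathbb R$. Then, for $N$ large enough,*
$$\rho_n^*(\mathcal F)\asymp\left(\frac{\log^{3b/2}N}{N}\right)^{2s/(4s+3)} .$$
*If $\mathcal F$ is symmetric about $f_0$, then $\rho_n^*(\mathcal F,f_0)$ has the same order. The constants depend on $\mathcal F$ only through its entropy bounds.*

For symmetric classes, local entropy gives a non-asymptotic statement that also covers slowly growing entropies.

**Theorem 2.2.** *Let $\mathcal F\ne\{f_0\}$ be convex and symmetric about $f_0$. Suppose that, for some $s>3/2$ and $K\ge1$,*
$$h(\varepsilon u^{-s})\le Ku\,h(\varepsilon)\quad\text{for all }\varepsilon\le\varepsilon_0,\ u\ge1 .$$
*Put $\varepsilon_N=\sup\{\varepsilon>0:\ h(\varepsilon)^{3/2}\ge N\varepsilon^2\}$. If $2\varepsilon_N\le\varepsilon_0$, then*
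$$c\,\varepsilon_N\le\rho_n^*(\mathcal F,f_0)\le\rho_n^*(\mathcal F)\le C\varepsilon_N ,$$
*where $c$ and $C$ depend only on $s,K,\gamma,\beta$.*

**Comments.**

1. Nothing is assumed about $\mathcal X$. The densities may be unbounded or may vanish.
2. Known entropy estimates now give testing rates. Convex densities on $[0,1]$ bounded by $2$ have entropy of order $\varepsilon^{-1/2}$ [13], so their rate is $N^{-4/11}$. A small periodic Sobolev ball of dominating mixed smoothness $s>3/2$, centred at the uniform density on $[0,1]^d$, has $b=d-1$ [11, Chapter 6]. The dimension then affects only the logarithm.
3. A symmetric model of dimension $k$ has $h\asymp k$ at small scales. Its rate is eventually $k^{3/4}/\sqrt N$, as for multinomials [1, 4].
4. The class need not be well approximated by linear subspaces. Section 5 gives a weighted $\ell_1$ ball to which Theorem 2.1 applies.

## 3. Lower bound

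**Theorem 3.1.** *Let $s>1/2$, $K\ge1$ and $m\ge1/2$. Suppose that $\mathbf E(s,\varepsilon,Km)$ holds. Suppose also that $\mathcal F$ contains at least $e^m$ densities whose mutual $\mathbb L_1$ distances lie in $(\varepsilon,K\varepsilon]$. Then*
$$\rho_n^*(\mathcal F)\ge c(s,K,\gamma,\beta)\,\min\{\varepsilon,\ m^{3/4}/\sqrt N\}.$$
*If $\mathcal F$ is symmetric about $f_0$, the same bound holds for $\rho_n^*(\mathcal F,f_0)$.*

**Sketch of proof.** As in [17], we associate with the channel a linear map $\Phi$ into a Hilbert space, which controls Kullback–Leibler divergences. The change of density theorem shows that $\Phi$ contracts a large part of the packing: $e^{m/2}$ of its points have images within $C\varepsilon\sqrt{N/m}$ of one another.

Put the uniform prior on these points and repeat the private experiment about $\sqrt m$ times. This reveals too little to identify the parameter. The posterior mean is a martingale, so it barely moves during one of the repetitions. Just before that repetition, the posterior is still spread out, yet its mixture cannot be distinguished from its mean. This posterior is the prior that we need.

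**Remark 3.2.** Conditioning on a few observations to reduce correlations is the pinning idea of Montanari [23] and of Raghavendra and Tan [27]. Here it replaces the Rademacher priors of [17, 9], which a general convex class need not support.

## 4. Definition of a test and privacy mechanism

Fix $s>1/2$ and $\eta\in(0,1)$ such that
$$\xi:=(2-\eta)(s-2\eta)-1>0 .$$
Note that $\xi\uparrow2s-1$ as $\eta\downarrow0$. Put $c_j=(1-2^{-\eta})2^{-j\eta}$, so that $\sum_{j\ge0}c_j=1$.

### 4.1. Privacy mechanism

The mechanism uses bounded features provided by the next result.

**Proposition 4.1.** *Suppose that $\mathbf E(s,\varepsilon,m)$ holds with $m\ge1/2$. There are integers $J\ge0$ and $k_0,\dots,k_J\ge1$ with*
$$2^{J\xi}\le Cm,\qquad k_j\le C\big(m2^{-j\xi}+\log(2+m)\big),$$
*and measurable maps $\psi_j:\mathcal X\to\mathbb R^{k_j}$ with $|\psi_j|\le1$, such that every $\delta\in T$ with $\|\delta\|_1\ge C\varepsilon$ satisfies*
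$$\|\delta\|_1\le C\sum_{j=0}^J\sqrt{m2^{j(1+\eta)}}\ \Big|\int\psi_j\,\delta\,d\omega\Big| .\tag{1}$$
*The constant $C$ depends only on $s$ and $\eta$.*

The map $\psi_j$ compresses a space of dimension at most of order $2^jm$ into $k_j$ coordinates. Thus larger spaces are described by fewer measurements. Compression was used for discrete private testing in [2], with shared randomness. Here the maps are deterministic and depend neither on $f_0$ nor on a shared seed.

Form disjoint groups $I_0,\dots,I_J$ of sizes $n_j=\lfloor c_jn\rfloor$. The remaining individuals release a constant. An individual $i\in I_j$ computes $v=\psi_j(X_i)$ and releases $Z_i\in\mathbb R^{k_j}$ with density
$$z\mapsto\varphi_{k_j}(z)\big(1+\tau|v|\operatorname{sign}\langle z,v\rangle\big),\qquad\tau=\tanh(\alpha/2),$$
where $\varphi_k$ is the standard Gaussian density on $\mathbb R^k$. This is a Gaussian version of the hemisphere mechanism of [10]. The ratio of two such densities is at most $(1+\tau)/(1-\tau)=e^\alpha$, so the channel belongs to $\mathcal Q_\alpha$. By symmetry,
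$$\mathbb E[Z_i\mid X_i]=\tau\sqrt{2/\pi}\,\psi_j(X_i),\qquad\mathbb E[Z_iZ_i^\top\mid X_i]=\mathrm{Id}.\tag{2}$$

### 4.2. Definition of the test

Assume that all $n_j\ge2$. Let $z_j^0=\tau\sqrt{2/\pi}\int\psi_jf_0\,d\omega$ and
$$\widehat T_j=\frac1{n_j(n_j-1)}\sum_{i\ne l\in I_j}\langle Z_i-z_j^0,\,Z_l-z_j^0\rangle .$$
The test rejects $f=f_0$ if, for some $j$,
$$\widehat T_j>t_j:=\frac2{n_j}\sqrt{\frac{k_j}{c_j\gamma}} .$$

### 4.3. Upper bound for the second kind error

**Lemma 4.2.** *The test has level $\gamma$. Its second kind error at $f$ is at most $\beta$ if, for some $j$,*
$$\Big|\int\psi_j(f-f_0)\,d\omega\Big|^2\ge C(\gamma,\beta)\frac{\sqrt{k_j/c_j}}{n_j\alpha^2}.$$

*Proof.* Let $\Delta_j=\tau\sqrt{2/\pi}\int\psi_j(f-f_0)\,d\omega$. By (2), the covariance of $Z_i$ is at most the identity. Hoeffding's decomposition gives
$$\mathbb E_f\widehat T_j=|\Delta_j|^2,\qquad\operatorname{Var}_f\widehat T_j\le\frac{4|\Delta_j|^2}{n_j}+\frac{4k_j}{n_j^2}.$$
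By Chebyshev's inequality, $\mathbb P_{f_0}(\widehat T_j>t_j)\le c_j\gamma$. Summing over $j$ gives the level. If $|\Delta_j|^2\ge\max\{2t_j,\,32\sqrt{k_j}/(\beta n_j)\}$, the same inequality gives $\mathbb P_f(\widehat T_j\le t_j)\le\beta$. Finally, $\tau\ge\alpha/3$. ∎

### 4.4. Upper bound for the separation rate

**Theorem 4.3.** *Suppose that $\mathbf E(s,\varepsilon,m)$ holds with $m\ge1/2$.*

(i) *If $s>3/2$, then*
$$\rho_n^*(\mathcal F)\le C(s,\gamma,\beta)\big(\varepsilon+m^{3/4}/\sqrt N\big).$$

(ii) *If $1/2<s\le3/2$, then for every $\zeta>0$,*
$$\rho_n^*(\mathcal F)\le C(s,\zeta,\gamma,\beta)\big(\varepsilon+m^{s/(2s-1)+\zeta}/\sqrt N\big).$$

**Comment.** Up to the small parameter $\eta$, group $j$ contributes $2^{j/2}\sqrt m\,k_j^{1/4}/\sqrt N$ to the rate, with $k_j\approx m2^{-j(2s-1)}$. These contributions decrease geometrically exactly when $s>3/2$.

## 5. Rougher classes

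The threshold $3/2$ is a property of the problem, as two classes on $[0,1]$ show. Let $(\chi_{l,k})$ be the orthonormal Haar wavelets and $(w_j)_{j\ge1}$ the non-constant Walsh–Paley functions. For $s>1/2$, define
$$\mathcal H_s=\Big\{1+\sum_{l\ge0}\sum_kb_{l,k}\chi_{l,k}:\ |b_{l,k}|\le(1-2^{-s})2^{-l(s+1/2)}\Big\},$$
$$\mathcal W_s=\Big\{1+\sum_{j\ge1}a_jw_j:\ \sum_jj^{s-1/2}|a_j|\le1\Big\}.$$
Both are convex classes of densities, symmetric about the uniform density.

**Theorem 5.1.** *Let $s>1/2$ and let $N$ be large enough.*

(i) *If $s\le3/2$, every convex class with $H(\varepsilon)\asymp\varepsilon^{-1/s}$ satisfies, for each $\zeta>0$,*
$$cN^{-2s/(4s+3)}\le\rho_n^*(\mathcal F)\le C_\zeta N^{-(2s-1)/(4s)+\zeta}.$$

(ii) *Both $\mathcal H_s$ and $\mathcal W_s$ have entropy of order $\varepsilon^{-1/s}$, and*
$$\rho_n^*(\mathcal H_s,1)\asymp\rho_n^*(\mathcal H_s)\asymp N^{-2s/(4s+3)},\qquad\rho_n^*(\mathcal W_s,1)\ge cN^{-(2s-1)/(4s)}.$$
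*The bound for $\mathcal W_s$ also holds for sequentially interactive channels.*

For $s<3/2$, the two exponents in (i) differ, and (ii) shows that neither can be improved. At $s=3/2$, both equal $1/3$.

## 6. Discussion

The entropy equation is specific to the non-interactive model. With interaction, Besov balls have rate $N^{-s/(2s+1)}$ up to logarithms [7]. By Theorem 5.1(ii), the class $\mathcal W_s$ is polynomially harder than this for every $s>1/2$. When $s>3/2$, restricting to non-interactive channels removes the difference between the two classes.

Total variation is also the appropriate distance for such a theorem. Take disjoint sets $A_j,A_j'\subset[0,1]$ of measure $4^{-j}$, $j\ge1$, and the densities $1+\sum_ja_j(\mathbf 1_{A_j}-\mathbf 1_{A_j'})$ with $\sum_j|a_j|\le1$. Their $\mathbb L_2$ entropy is $O(\log^2(1/\varepsilon))$. However, the $j$-th perturbation has $\mathbb L_1$ norm of order $4^{-j}$ and $\mathbb L_2$ norm of order $2^{-j}$. A two-point argument shows that the private $\mathbb L_2$ rate is no faster than $N^{-1/4}$.

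Some questions remain open. At $s=3/2$, we determine the exponent but not the lower-order factors. For non-symmetric classes, the null in our lower bound may depend on the channel. We do not treat large $\alpha$, and our construction of the features does not address computation.

## Appendix A. Proofs of the results

With $s,\eta,\xi,c_j$ as in Section 4, put
$$\sigma=s-\eta,\qquad p=2-\eta .$$
Then $1<p<2$ and $p\sigma-1>\xi>0$. Constants may depend on $s$ and $\eta$. They never depend on $m$, $\varepsilon$ or the dimension $d$ below.

### A.1. Preliminary results

In a Euclidean space with unit ball $B$, let $w(S)=\mathbb E\sup_{x\in S}\langle g,x\rangle$, where $g$ is standard Gaussian. We use four published results.

- **Sudakov's inequality** [29, Chapter 7]. For all $r>0$, $\log\mathcal M(S,r)\le Cw(S)^2/r^2$.
- **Dudley's inequality** [29, Chapter 8]. We have $w(S)\le C\int_0^\infty\sqrt{\log\mathcal N(S,r)}\,dr$. Hence, if $\log\mathcal N(S,r)\le(b/r)^p$ for all $r>0$, then $w(S\cap RB)\le Cb^{p/2}R^{1-p/2}$.
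- **Matrix deviation** [21]. If $G$ has $k$ rows and i.i.d. $\mathcal N(0,1/k)$ entries, and $S$ is symmetric, then $\mathbb E\sup_{x\in S}\big||Gx|-|x|\big|\le Cw(S)/\sqrt k$.
- **Pisier's theorem** [26, Corollary 7.16]. For $p<2$ and every symmetric convex body $W\subset\mathbb R^k$, there is a centred ellipsoid $\mathcal E$ with the following property. For all $t\ge1$, $W$ is covered by at most $\exp(C_pk/t^p)$ translates of $t\mathcal E$, and $\mathcal E$ by at most as many translates of $tW$. The volumetric bound extends this to all $t>0$.

For a symmetric convex set $S$ in a normed space with unit ball $B$,
$$\mathcal M(S,r)\le\mathcal M(S,2r)\,\mathcal M(2S\cap2rB,r).\tag{3}$$
Indeed, every point of $S$ lies within $2r$ of a maximal $2r$-separated subset of $S$, and $S-S=2S$.

**Lemma A.1.** *Under $\mathbf E(s,\varepsilon,m)$, for all $\lambda,u\ge1$,*
$$\log\mathcal N(T\cap\lambda\varepsilon B_1,\varepsilon u^{-s})\le C(1+\log\lambda)mu .$$

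*Proof.* Put $r=\varepsilon u^{-s}$. Iterating (3) bounds the left side by the sum of $h(2^{i-1}r)$ over the $i\ge0$ with $2^ir<2\lambda\varepsilon$. A term with $2^{i-1}r\le\varepsilon$ is at most $mu2^{(1-i)/s}$. There are at most $1+\log_2\lambda$ other terms, and each is at most $m$. ∎

For a finite partition $A_1,\dots,A_d$ of $\mathcal X$ into sets of positive measure, define
$$\Pi f=\Big(\int_{A_i}f\,d\omega\Big)_{i\le d},\qquad\iota x=\sum_i\frac{x_i}{\omega(A_i)}\mathbf 1_{A_i}.$$
The map $\Pi:\mathbb L_1\to\ell_1^d$ is a contraction, and $\iota$ is an isometry. On any totally bounded set, $\|f-\iota\Pi f\|_1$ can be made uniformly small by choosing the partition. To see this, approximate a finite net by simple functions.

For a positive probability vector $\nu$, set
$$\langle x,y\rangle_\nu=\sum_i\frac{x_iy_i}{\nu_i}.$$
Then $\|x\|_1\le|x|_\nu$. Subscripts on $\mathcal N$, $\mathcal M$ and $B$ indicate the norm, and $(e_i)$ is the canonical basis of $\mathbb R^d$.

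### A.2. A change of density theorem

**Proposition A.2.** *Let $S\subset\mathbb R^d$ be symmetric, convex and compact. Let $m\ge1$ be an integer, and suppose that*
$$\log\mathcal N_1(S,\varepsilon u^{-s})\le mu\quad\text{for all }u\ge1 .$$
*Put $M_j=2^jm$. There are a positive probability vector $\nu$ and subspaces $V_0\subset V_1\subset\cdots$ with $\dim V_j\le M_j$, whose $\nu$-orthogonal projections $P_j$ satisfy:*

(a) $\log\mathcal N_\nu(S,C\varepsilon)\le3m$;

(b) $|P_je_i|_\nu^2\le D_j:=2M_j/c_j$ *for all $i,j$;*

(c) $\log\mathcal N_\nu((\mathrm{Id}-P_j)S,r)\le CM_j(2^{-j\sigma}\varepsilon/r)^p$ *for all $j$ and all $r>0$.*

The ingredients of the proof come from the local theory of Banach spaces. Step 1 is a halving argument in the spirit of [22, 25]. Step 2 is a simultaneous version of Lewis's change of density [20]. Step 3 uses an interpolation estimate of the kind found in [6].

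*Proof.* Call a pair $(\mu,a)$ *admissible* if $\mu$ is a positive probability vector and
$$\log\mathcal N_\mu(S,au^{-\sigma})\le3mu\quad\text{for all }u\ge1 .$$
By the volumetric bound, the uniform vector is admissible with a large enough $a$. We show how to improve any admissible pair $(\mu,a)$.

*Step 1: the subspaces.* In this step, distances and projections $P_l^\mu$ refer to $|\cdot|_\mu$. Put $V_l=\mathbb R^d$ whenever $M_l\ge d$, and construct the other subspaces downwards. Given $V_l$ with $l\ge1$, let $W=P_l^\mu S$. If the span of $W$ has dimension at most $M_{l-1}$, take this span as $V_{l-1}$.

Otherwise, let $\mathcal E$ be Pisier's ellipsoid of $W$ in its span. Let $V_{l-1}$ be spanned by the $M_{l-1}$ longest principal axes of $\mathcal E$, and let $b$ be the shortest of the corresponding semi-axes. The ellipsoid is covered by $e^{CM_l}$ translates of $W$. By admissibility, $W$ is covered by $e^{3M_l}$ balls of radius $a2^{-l\sigma}$. Since $\mathcal E$ contains a ball of dimension $M_{l-1}$ and radius $b$, comparing volumes gives $b\le Ca2^{-l\sigma}$. The projection of $\mathcal E$ onto $V_{l-1}^\perp$ has radius at most $b$. In both cases, therefore,
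$$\log\mathcal N_\mu\big((P_l^\mu-P_{l-1}^\mu)S,r\big)\le CM_l(a2^{-l\sigma}/r)^p\quad\text{for all }r>0 .$$
Cover the blocks $l>j$ at radii proportional to $r2^{-(l-j)(\sigma-1/p)/2}$ and summing to at most $r$. Since $p\sigma>1$, the logarithms of the covering numbers form a convergent geometric series. Hence
$$\log\mathcal N_\mu((\mathrm{Id}-P_j^\mu)S,r)\le CM_j(a2^{-j\sigma}/r)^p .\tag{4}$$

*Step 2: the density.* Let $\Gamma_j(\nu)$ be the Gram matrix, for $\langle\cdot,\cdot\rangle_\nu$, of a fixed basis of $V_j$. Choose $\nu$ to minimize
$$F(\nu)=\sum_{j\ge0}\frac{c_j}{M_j}\log\det\Gamma_j(\nu)$$
over the compact set of probability vectors with $\nu\ge\mu/2$. We use the same basis whenever $V_j=\mathbb R^d$, so the series causes no difficulty. An empty determinant equals $1$.

Differentiation gives $\partial_iF=-\ell(i)$, where
$$\ell(i)=\sum_j\frac{c_j}{M_j}|P_je_i|_\nu^2 .$$
Since $\sum_i\nu_i|P_je_i|_\nu^2=\dim V_j$, we have $\sum_i\nu_i\ell(i)\le1$. The first-order condition in the direction of $\nu'=(\mu+e_i)/2$ yields
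$$\tfrac12\ell(i)\le\sum_k\nu_k'\ell(k)\le\sum_k\nu_k\ell(k)\le1 .$$
This proves (b). Moreover, $|\cdot|_\nu\le\sqrt2\,|\cdot|_\mu$ and $\mathrm{Id}-P_j=(\mathrm{Id}-P_j)(\mathrm{Id}-P_j^\mu)$. Thus (4) implies
$$\log\mathcal N_\nu((\mathrm{Id}-P_j)S,r)\le CM_j(a2^{-j\sigma}/r)^p .\tag{5}$$

*Step 3: the improvement.* We claim that $(\nu,a')$ is admissible, where $a'=\max\{a/2,C_0\varepsilon\}$ and $C_0$ depends only on $s$ and $\eta$.

Fix $u\ge1$. By assumption, $S$ is covered by at most $e^{mu}$ translates of
$$U=2S\cap2\varepsilon u^{-s}B_1 .$$
For $t>0$, put $U_t=2U\cap2tB_\nu$. Let $g$ be standard Gaussian for $\langle\cdot,\cdot\rangle_\nu$, and let $q=4/\eta$. With coordinatewise division, Hölder's inequality and interpolation between $\mathbb L_1(\nu)$ and $\mathbb L_2(\nu)$ give
$$\langle P_jg,x\rangle_\nu\le\|P_jg/\nu\|_{\mathbb L_q(\nu)}\,\|x\|_1^{p/2}\,|x|_\nu^{1-p/2}.$$
The coordinate $(P_jg)_i/\nu_i=\langle g,P_je_i\rangle_\nu$ is centred Gaussian with variance at most $D_j$. So the first factor has expectation at most $\sqrt{qD_j}$.

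For the remaining part $\langle g,(\mathrm{Id}-P_j)x\rangle_\nu$, use (5) and Dudley's inequality. Together, these estimates give
$$w(U_t)^2/t^2\le Ct^{-p}M_j\big[2^{j\eta}(\varepsilon u^{-s})^p+(a2^{-j\sigma})^p\big].$$
Now iterate (3) and apply Sudakov's inequality at $t=r,2r,4r,\dots$. We obtain
$$\log\mathcal N_\nu(U,r)\le Cr^{-p}M_j\big[2^{j\eta}(\varepsilon u^{-s})^p+(a2^{-j\sigma})^p\big].$$
Take $r=a'u^{-\sigma}$. For a constant $\Lambda\ge1$, choose $j$ with $\Lambda u\le2^j<2\Lambda u$. Since $s-\sigma=\eta$ and $p>1$, the last bound is at most
$$Cmu\big[\Lambda^{1+\eta}C_0^{-p}+\Lambda^{1-p\sigma}\big].$$
Choosing first $\Lambda$ and then $C_0$ large makes this at most $2mu$. Hence $\log\mathcal N_\nu(S,a'u^{-\sigma})\le3mu$, which proves the claim.

After finitely many improvements, we reach an admissible pair with $a=C_0\varepsilon$. Apply Steps 1–3 once more. Then Step 2 gives (b), inequality (5) gives (c), and admissibility at $u=1$ gives (a). ∎

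### A.3. Lower bound: proof of Theorem 3.1

Here $\eta$ is fixed in terms of $s$, and constants may also depend on $K,\gamma,\beta$. Fix $Q\in\mathcal Q_\alpha$, and let $\Theta\subset\mathcal F$ be the given packing.

#### A.3.1. The linear map of the channel

Put $\pi_i=Q_i(\cdot\mid x_0)$ for a fixed $x_0$. For $f\in\mathbb L_1$, define
$$\Phi_if=\frac{d(Q_if)}{d\pi_i}-\int f\,d\omega\ \in\mathbb L_2(\pi_i),\qquad\Phi=(\Phi_1,\dots,\Phi_n).$$
If $f$ is a density, then $e^{-\alpha}\le d(Q_if)/d\pi_i\le e^\alpha$. Splitting a general $f$ into its positive and negative parts gives
$$|\Phi_if|\le2\alpha\|f\|_1,\qquad|\Phi f|\le2\sqrt N\|f\|_1 .\tag{6}$$
For densities $f$ and $g$, bounding the Kullback–Leibler divergence by the $\chi^2$ divergence gives
$$\mathrm{KL}(Q_if\,\|\,Q_ig)\le3|\Phi_i(f-g)|^2 .\tag{7}$$

We first treat bounded $m$. Take distinct $\theta,\theta'\in\Theta$. Let the null be $b=\theta'$, or $b=f_0$ in the symmetric case. For $0<a\le1/2$, the density $b+a(\theta-\theta')$ belongs to $\mathcal F$. Choose $a$ so that its distance to $b$ is $\min\{\varepsilon/2,c/\sqrt N\}$. Then (6), (7) and Pinsker's inequality prove the theorem for bounded $m$. From now on, $m$ exceeds a sufficiently large constant.

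#### A.3.2. A large subset on which the channel is weak

We claim that there is $\Theta'\subset\Theta$ with
$$\#\Theta'\ge e^{m/2},\qquad\operatorname{diam}\Phi(\Theta')\le r:=C\varepsilon\sqrt{N/m}.\tag{8}$$

Let $T'=T\cap K\varepsilon B_1$ and $m_0=\lfloor m/8\rfloor$. By Lemma A.1, there is a constant $u_0\ge1$ such that $\log\mathcal N(T',\varepsilon u^{-s})\le u_0m_0u$ for all $u\ge1$. With $\varepsilon'=Ku_0^s\varepsilon$, it follows that
$$\log\mathcal N(T',\varepsilon'u^{-s})\le m_0u\quad\text{for all }u\ge1 .$$
For $u<u_0$, a single ball suffices. For $u\ge u_0$, use the previous bound at $u/u_0$.

Choose a partition with $\|\theta-\iota\Pi\theta\|_1\le\varepsilon/\sqrt m$ for all $\theta\in\Theta$. Proposition A.2(a), applied to the closure of $\Pi T'$, gives a vector $\nu$ such that $\Pi T'$ is covered by $e^{3m_0}$ translates of $C\varepsilon B_\nu$.

The vectors $\sqrt{\nu_i}\,e_i$ form an orthonormal basis for $|\cdot|_\nu$. By (6), the squared Hilbert–Schmidt norm of $\Phi\iota$ is
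$$\sum_i\nu_i|\Phi\iota e_i|^2\le4N .\tag{9}$$
Thus $w(\Phi\iota B_\nu)\le2\sqrt N$. By Sudakov's inequality, $\Phi\iota B_\nu$ is covered by $e^{m_0}$ balls of radius $C\sqrt{N/m}$. Hence $\Phi\iota\Pi T'$ is covered by $e^{4m_0}\le e^{m/2}$ balls of radius $C\varepsilon\sqrt{N/m}$.

A translate of $\Theta$ lies in $T'$. The pigeonhole principle, with (6) applied to the discretization error, proves (8).

#### A.3.3. Definition of the prior distribution

For a small constant $c_*>0$, set
$$a=\min\{1/2,\ c_*m^{1/4}/r\},\qquad L=\lceil\sqrt m\rceil .$$
Let $\theta$ be uniform on $\Theta'$. We generate $L$ auxiliary private samples, each of size $n$. Let $\mathcal G_t$ be the $\sigma$-field generated by the first $t$ of them, and let $\theta_t=\mathbb E[\theta\mid\mathcal G_t]$.

Put $b_t=\theta_t$ in the general case and $b_t=f_0$ in the symmetric case. Given $\theta$ and $\mathcal G_t$, the next sample has law $\mathbb P_{g_t}$, where
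$$g_t=b_t+a(\theta-\theta_t).$$
Both $b_t$ and $g_t$ belong to $\mathcal F$. In the general case this follows from convexity. In the symmetric case it follows from $T=2(\mathcal F-f_0)$ and $a\le1/2$.

Let $\overline{\mathbb P}_t=\mathbb E[\mathbb P_{g_t}\mid\mathcal G_t]$ be the conditional law of the next sample.

#### A.3.4. Information bounds

By (7) and (8), the conditional mutual information between $\theta$ and each new sample is at most
$$\mathbb E\,\mathrm{KL}(\mathbb P_{g_t}\|\mathbb P_{b_t})\le3a^2r^2\le3c_*^2\sqrt m .$$
The total information is therefore at most $6c_*^2m$. The points of $\Theta'$ are more than $\varepsilon$ apart, so Fano's inequality gives, for all $t\le L$,
$$\mathbb P(\|\theta-\theta_t\|_1\le\varepsilon/2)\le12c_*^2+2/m .\tag{10}$$

Let $\theta_{t,i}$ be the posterior mean given $\mathcal G_t$ and the first $i-1$ messages of sample $t+1$. Under this conditioning, message $i$ has law $Q_i(b_t+a(\theta_{t,i}-\theta_t))$. Moreover, $\theta_{t,i}-\theta_t$ is a conditional expectation of $\theta_{t+1}-\theta_t$. The chain rule, (7) and Jensen's inequality give
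$$\mathbb E\,\mathrm{KL}(\overline{\mathbb P}_t\|\mathbb P_{b_t})\le3a^2\sum_i\mathbb E|\Phi_i(\theta_{t,i}-\theta_t)|^2\le3a^2\,\mathbb E|\Phi(\theta_{t+1}-\theta_t)|^2 .$$
The second inequality uses that $\Phi_i$ does not depend on earlier messages.

The increments of the martingale $\Phi\theta_t$ are orthogonal, and their expected squared norms sum to at most $r^2$. Hence there is $t<L$ with
$$\mathbb E\,\mathrm{KL}(\overline{\mathbb P}_t\|\mathbb P_{b_t})\le3a^2r^2/L\le3c_*^2 .\tag{11}$$

#### A.3.5. Conclusion

Take $c_*$ small and $m$ large. By (10), (11) and Pinsker's inequality, some realization of the first $t$ samples satisfies
$$\|\overline{\mathbb P}_t-\mathbb P_{b_t}\|_{TV}+\mathbb P(\|\theta-\theta_t\|_1\le\varepsilon/2\mid\mathcal G_t)<1-\gamma-\beta .$$
Fix this realization. Any level-$\gamma$ test of the null $b_t$ accepts with $\overline{\mathbb P}_t$-probability at least $1-\gamma-\|\overline{\mathbb P}_t-\mathbb P_{b_t}\|_{TV}$. It must therefore accept with probability greater than $\beta$ at some $g_t$ with $\|g_t-b_t\|_1>a\varepsilon/2$. Since
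$$a\varepsilon\ge c\min\{\varepsilon,\ m^{3/4}/\sqrt N\},$$
the theorem follows. ∎

### A.4. Proof of the upper bound

#### A.4.1. Proof of Proposition 4.1

First let $S\subset\mathbb R^d$ and the integer $m$ satisfy the assumptions of Proposition A.2. Use the objects provided there. Let $J\ge0$ be the least integer with $2^{J\xi}\ge m$.

By (c),
$$\log\mathcal N_\nu((\mathrm{Id}-P_J)S,r)\le C(\varepsilon/r)^p .$$
For $r$ a large enough multiple of $\varepsilon$, the covering number is thus $1$. The set is symmetric, so
$$|(\mathrm{Id}-P_J)x|_\nu\le C\varepsilon\quad\text{for all }x\in S .\tag{12}$$

Put $k_0=m$. Let $\Psi_0x\in\mathbb R^{k_0}$ list the coordinates of $P_0x/\sqrt{D_0}$ in an orthonormal basis of $V_0$, padded with zeros. By (b), $|\Psi_0e_i|\le1$.

For $1\le j\le J$, and a large constant $A$, put
$$S_j=(P_j-P_{j-1})S,\qquad r_j=\varepsilon2^{-j\eta},\qquad k_j=\lceil A(m2^{-j\xi}+\log(2m))\rceil .$$
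The set $S_j$ is a projection of $(\mathrm{Id}-P_{j-1})S$. By (c) and Dudley's inequality,
$$w(S_j\cap r_jB_\nu)\le Cr_j\sqrt{m2^{-j\xi}} .$$

Let $g_1,\dots,g_{k_j}$ be independent standard Gaussian vectors in $V_j\ominus V_{j-1}$, and set
$$G_jx=k_j^{-1/2}\big(\langle g_l,x\rangle_\nu\big)_{l\le k_j}.$$
For $A$ large, the matrix deviation inequality and Markov's inequality show that, with probability at least $3/4$,
$$\big||G_jy|-|y|_\nu\big|\le r_j/2\quad\text{for all }y\in S_j\cap r_jB_\nu .$$
Longer vectors of $S_j$ can be scaled down to length $r_j$. On this event, therefore,
$$|(P_j-P_{j-1})x|_\nu\le r_j+2|G_jx|\quad\text{for all }x\in S .\tag{13}$$

We now truncate the columns of $G_j$. Call $i$ *bad* if $|G_je_i|>2\sqrt{D_j}$. By (b), $G_je_i$ is an isotropic Gaussian vector with $\mathbb E|G_je_i|^2\le D_j$. Hence $\mathbb E|G_je_i|^4\le3D_j^2$, and $i$ is bad with probability at most $e^{-k_j/2}$. By the Cauchy–Schwarz and Markov inequalities, with probability at least $3/4$,
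$$\sum_{i\text{ bad}}\nu_i|G_je_i|^2\le7D_je^{-k_j/4}.\tag{14}$$

Fix a realization satisfying (13) and (14). Define $\Psi_je_i=0$ for bad $i$, and $\Psi_je_i=G_je_i/(2\sqrt{D_j})$ otherwise. Then $|\Psi_je_i|\le1$. By (14) and Cauchy–Schwarz,
$$|G_jx|\le2\sqrt{D_j}\,|\Psi_jx|+3\sqrt{D_j}\,e^{-k_j/8}|x|_\nu .$$
Combining this with (12) and (13), we get for all $x\in S$
$$|x|_\nu\le C\varepsilon+4\sum_{j=0}^J\sqrt{D_j}\,|\Psi_jx|+6|x|_\nu\sum_{j=1}^J\sqrt{D_j}\,e^{-k_j/8}.$$
The last sum is at most $C(2m)^{C-A/8}$, which is at most $1/12$ for $A$ large. Absorbing that term gives
$$\|x\|_1\le|x|_\nu\le C_1\varepsilon+8\sum_{j=0}^J\sqrt{D_j}\,|\Psi_jx|,\tag{15}$$
where $C_1$ depends only on $s$ and $\eta$.

We return to $T$. Put $\lambda=2(C_1+1)$ and $T'=T\cap\lambda\varepsilon B_1$. Choose a partition with $\|\delta-\iota\Pi\delta\|_1\le\varepsilon$ on $T'$. By Lemma A.1, the closure of $\Pi T'$ satisfies the assumptions of Proposition A.2, with $m$ replaced by an integer of order $m$.

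Apply (15) to this set, and let $\psi_j=\Psi_je_i$ on the cell $A_i$. Then $\int\psi_j\delta\,d\omega=\Psi_j\Pi\delta$. For $\delta\in T$ with $\|\delta\|_1=\lambda\varepsilon$, we obtain
$$\|\delta\|_1\le\tfrac12\|\delta\|_1+8\sum_j\sqrt{D_j}\,\Big|\int\psi_j\delta\,d\omega\Big| .$$
This is (1), since $D_j\le Cm2^{j(1+\eta)}$. Inequality (1) is homogeneous and $T$ is star-shaped, so it extends to all $\delta\in T$ with $\|\delta\|_1\ge\lambda\varepsilon$. ∎

#### A.4.2. Proof of Theorem 4.3

Put $\kappa=2+5\eta$ and
$$\Sigma=\sqrt m\sum_{j=0}^J2^{j\kappa/4}k_j^{1/4}.$$
We claim that
$$\rho_n^*(\mathcal F)\le C(\varepsilon+\Sigma/\sqrt N).\tag{16}$$

If $n_J<2$, then $N\le n\le C2^{J\eta}$. So $\Sigma/\sqrt N\ge c$, and (16) follows from $\rho_n^*(\mathcal F)\le2$.

Otherwise, $n_j\alpha^2\ge c2^{-j\eta}N$ for all $j$. Let $f,f_0\in\mathcal F$, and suppose that the second kind error at $f$ exceeds $\beta$. Lemma 4.2 gives, for every $j$,
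$$\Big|\int\psi_j(f-f_0)\,d\omega\Big|\le C2^{3j\eta/4}k_j^{1/4}/\sqrt N .$$
By Proposition 4.1, $\|f-f_0\|_1\le C(\varepsilon+\Sigma/\sqrt N)$. The channel does not depend on $f_0$, so (16) holds.

The bounds on $J$ and $k_j$ give
$$\Sigma\le Cm^{3/4}\sum_{j=0}^J2^{j(\kappa-\xi)/4}+Cm^{1/2+\kappa/(4\xi)}\log^{1/4}(2+m).$$
If $s>3/2$, choose $\eta$ so small that $\xi>\kappa$. Then $\Sigma\le Cm^{3/4}$, which proves (i).

If $s\le3/2$, then $\xi<\kappa$, and the first term is at most $Cm^{1/2+\kappa/(4\xi)}$. This exponent tends to $s/(2s-1)$ as $\eta\to0$, which proves (ii). ∎

### A.5. Proofs of Theorems 2.1, 2.2 and 5.1

**Theorem 2.1.** Fix $s'\in(3/2,s)$. The assumption on $H$ and the bound $h(\varepsilon)\le2H(\varepsilon/4)$ imply $\mathbf E(s',\varepsilon,CH(\varepsilon))$ for all small $\varepsilon$.

For a large constant $K$, we also have $H(K\varepsilon/2)\le H(\varepsilon)/2$ for all small $\varepsilon$. Take an $\varepsilon$-separated subset of $\mathcal F$ with at least $e^{H(\varepsilon)}$ points. Some ball of radius $K\varepsilon/2$ contains at least $e^{H(\varepsilon)/2}$ of them.

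Theorems 3.1 and 4.3(i) now give
$$c\min\{\varepsilon,\ H(\varepsilon)^{3/4}/\sqrt N\}\le\rho_n^*(\mathcal F)\le C\big(\varepsilon+H(\varepsilon)^{3/4}/\sqrt N\big).$$
In the symmetric case, the lower bound also holds for $\rho_n^*(\mathcal F,f_0)$. Choose $\varepsilon=(N^{-1}\log^{3b/2}N)^{2s/(4s+3)}$, for which $H(\varepsilon)^{3/2}\asymp N\varepsilon^2$. ∎

**Theorem 2.2.** The growth condition and $\mathcal F\ne\{f_0\}$ imply $h\ge\log2$ on $(0,\varepsilon_0]$.

For the upper bound, apply Theorem 4.3(i) with $\varepsilon=2\varepsilon_N$ and $m=Kh(\varepsilon)$. By the definition of $\varepsilon_N$, we have $h(\varepsilon)^{3/4}<\varepsilon\sqrt N$.

For the lower bound, take $\varepsilon=\varepsilon_N/2$ and $m=h(\varepsilon)$. Monotonicity of $h$ gives $m^{3/4}\ge\varepsilon\sqrt N$. The map $\delta\mapsto f_0+\delta/2$ sends a largest $\varepsilon$-separated subset of $T\cap2\varepsilon B_1$ to $e^m$ points of $\mathcal F$. Their mutual distances lie in $(\varepsilon/2,2\varepsilon]$. The growth condition gives $\mathbf E(s,\varepsilon/2,2^{1/s}Km)$, so Theorem 3.1 applies. ∎

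**Theorem 5.1.** For (i), take $m\asymp\varepsilon^{-1/s}$. The lower bound follows from Theorem 3.1 as in the proof of Theorem 2.1, and this argument is valid for every $s>1/2$. The upper bound follows from Theorem 4.3(ii) with $\varepsilon=N^{-(2s-1)/(4s)}$, since $\zeta$ is arbitrary.

For (ii), we begin with the entropies. Both classes contain the densities
$$1+c2^{-l(s+1/2)}\sum_k\pm\chi_{l,k},\qquad l\ge0 .$$
For $\mathcal W_s$, this follows from Cauchy–Schwarz, because the Haar wavelets of level $l$ span the same space as the $w_j$ with $2^l\le j<2^{l+1}$. The Varshamov–Gilbert bound gives $H(\varepsilon)\ge c\varepsilon^{-1/s}$ for both classes.

The matching upper bounds hold even in $\mathbb L_2$. For $\mathcal H_s$, this is the classical entropy bound for a Besov ball. For $\mathcal W_s$, it is Carl's result [8] that the diagonal operator $(j^{1/2-s}):\ell_1\to\ell_2$ has entropy numbers of order $k^{-s}$.

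The class $\mathcal H_s$ has $f-f_0$ in a fixed Haar ball $B_{s,2,\infty}$ for all of its pairs, and its densities are bounded by $2$. For such balls, [17] gives a channel independent of $f_0$ and tests with $\mathbb L_2$ separation at most $CN^{-2s/(4s+3)}$ when $\alpha\le1\le N$. This also bounds the $\mathbb L_1$ rate. Theorem 3.1 gives the reverse inequality.

Finally, consider $f_j=1+M^{1/2-s}w_j\in\mathcal W_s$ for $1\le j\le M$. Each is at $\mathbb L_1$ distance $M^{1/2-s}$ from $1$. The $w_j$ are orthonormal step functions on a common dyadic partition. The computation in (9), for one individual and uniform $\nu$, gives
$$\sum_{j\le M}|\Phi_iw_j|^2\le4\alpha^2 .$$
For a sequentially interactive channel, this holds conditionally on the earlier messages. By (7) and the chain rule under the uniform density,
$$\frac1M\sum_{j\le M}\mathrm{KL}(\mathbb P_1\|\mathbb P_{f_j})\le12NM^{-2s}.$$
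Take $M=\lceil CN^{1/(2s)}\rceil$ with $C$ large. By Pinsker's inequality, some $j$ satisfies $\|\mathbb P_1-\mathbb P_{f_j}\|_{TV}<1-\gamma-\beta$. The separation rate is therefore at least $M^{1/2-s}\ge cN^{-(2s-1)/(4s)}$. ∎
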